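\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Num}{\operatorname{Num}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fake quadrics with an automorphism of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A fake quadric is a minimal surface of general type with the Betti numbers of $\PP^1\times\PP^1$. Recent examples show that it need not be a quotient of the bidisk. We prove that a single automorphism can force it to be one. If a cyclic group acts on a fake quadric with isolated fixed points, then its order is at most $12$. If the order is at least $10$ and the action on rational cohomology is trivial, then the surface is one of exactly two quaternionic Shimura surfaces. We deduce that Hirzebruch's problem has no counterexample with a cohomologically trivial automorphism of order greater than $7$.
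\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
A {\bf fake quadric} is a minimal complex surface $S$ of general type with $p_g=q=0$ and $K_S^2=8$. It is called {\bf even} or {\bf odd} according to the parity of the unimodular rank two lattice $\Num(S)$.
\end{definition}

The classical examples are quotients of the bidisk $\HH\times\HH$. Some are isogenous to a product \cite{BCG}, and others come from quaternion algebras \cite{Sh}. Catanese, Keum, Kim and Lee \cite{CKKL} found the parity of those isogenous to a product of unmixed type, answering questions from \cite{CCCK}. Behind these questions stand two problems about arbitrary fake quadrics.

\medskip
\noindent\textbf{Problem 1.} (Hirzebruch \cite{Hi}) Is there a simply connected fake quadric?

\medskip
\noindent\textbf{Problem 2.} (cf.\ \cite{CCCK}) Which fake quadrics are quotients of the bidisk?

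\medskip
Szab\'o \cite{Sz1} showed that not all of them are. Borisov and Rito \cite{BR} and Szab\'o \cite{Sz2} then found fake quadrics with finite fundamental group. These are Galois covers of singular Godeaux surfaces, branched only at the singular points. So it is natural to ask what else can be built from automorphisms of the following kind.

\begin{definition}
An automorphism $g$ of $S$ is {\bf pseudofree} if every power $g^j\neq 1$ has finitely many fixed points. It is {\bf numerically trivial} if it acts trivially on $\Num(S)$.
\end{definition}

Our main result assumes nothing about the fundamental group or the universal cover.

\begin{theorem}\label{main}
Let $g$ be a pseudofree automorphism of order $n$ of a fake quadric $S$.
\begin{enumerate}
\item[(a)] We have $n\leq 12$.
\item[(b)] If $g$ is numerically trivial and $n\geq 10$, then $n=10$ or $12$, and $S$ is isomorphic to the surface $S_n$ of the table below. It is the quotient of the bidisk by a lattice in the quaternion algebra over the field $k$ ramified at the two listed primes. Both cases occur.
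\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$S$ & $n$ & $k$ & ramified primes & singularities of $S/\langle g\rangle$ & parity\\ \hline
$S_{10}$ & $10$ & $\QQ(\sqrt5)$ & $(2),\ (\sqrt5)$ & $4\times\frac1{10}(1,3)$ & even\\
$S_{12}$ & $12$ & $\QQ(\sqrt3)$ & $(1+\sqrt3),\ (\sqrt3)$ & $2\times\frac1{12}(1,5)+2\times\frac1{12}(1,7)$ & even
\end{tabular}
\end{center}
The surface $S_{12}$ is the minimal model of
\begin{equation}\label{eq:S12}
t^{12}=\frac{(x+1)^3\,y^5\,(y-9)\,(y-x^2)^2}{(x-3)^3\,(y-1)^5\,(xy+y+x^2-3x)^2}.
\end{equation}
\end{theorem}

All automorphisms of an odd fake quadric are numerically trivial, so its pseudofree automorphisms have order at most $9$. For Problem 1 we obtain the following.

\begin{theorem}\label{hirz}
An automorphism of a simply connected fake quadric which acts trivially on cohomology has order at most $7$.
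\end{theorem}

Problem 1 itself remains open, and we do not classify automorphisms of order at most $9$. Some lower bound on $n$ is needed to force uniformization, because the fake quadric of \cite{Sz2} has a pseudofree action of $\ZZ/4\times\ZZ/2$.

\begin{remark}
D\v{z}ambi\'c and Roulleau \cite{DR} studied automorphisms of fake quadrics that are assumed to be quaternionic. They showed that these are pseudofree, and gave an example of order $10$. Theorem \ref{main} goes in the opposite direction, from the automorphism to the arithmetic. Involutions on arbitrary fake quadrics were studied in \cite{DMP}. The idea of looking for an elliptic fibration on the quotient comes from Keum's work on fake projective planes \cite{Ke}. Square discriminants are used to restrict quotient singularities in \cite{HK}.
\end{remark}

\bigskip
\noindent\textbf{STRATEGY}

\begin{enumerate}
\item The Lefschetz formulas show that $g$ has the fixed point data of a linear action on a Hirzebruch surface. This determines the eigenvalues of $g$ on $H^0(2K_S)$. Since $|2K_S|$ has no base points, finitely many cases remain.
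\item On the resolved quotient $Y$, a rigid bicanonical curve must contain many $(-1)$-curves. By Miyaoka's inequalities each of them has large degree. This leaves only $n=10$ and $n=12$.
\item In these two cases log abundance gives an elliptic fibration on $Y$. One of its fibres provides four $(-1)$-curves.
\item From these curves we construct a ruling of $Y$. We solve the resulting equations, and find one solution in each case. It must be the quaternionic one.
\end{enumerate}

\bigskip
\noindent\textbf{NOTATION}

\medskip
\noindent $K=K_S$; $e(\cdot)$ is the Euler number; $\equiv$ between divisors is numerical equivalence.

\noindent $G=\langle g\rangle\cong\ZZ/n$, $n\geq3$: unless stated otherwise, $g$ is pseudofree and numerically trivial.

\noindent $(a,b)$: the weights of a fixed point, where $g^*x=\zeta^ax$, $g^*y=\zeta^by$ and $\zeta=e^{2\pi i/n}$. They are units of $\ZZ/n$.

\noindent $\sigma\colon Y\to S/G$: the minimal resolution. It has $p_g=q=0$.

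\noindent $D=\sum D_i$: the reduced exceptional divisor of $\sigma$.

\noindent $[h_1,\dots,h_r]$: a chain of smooth rational curves with self-intersections $-h_1,\dots,-h_r$.

\noindent $\widetilde E$: the pullback of $\sigma_*E$ to $S$, for a curve $E\subset Y$. We put $d(E)=K\cdot\widetilde E$ and $s(E)=\widetilde E^2$.

\noindent $\langle m\rangle$: the residue of $m$ modulo $n$ in $\{0,\dots,n-1\}$.

\section{Generalities on curves and fixed points}

\begin{lemma}\label{lattice}
For every divisor $C$ on $S$, the integer $(K\cdot C)^2-8C^2$ is a perfect square. If $S$ is odd, then $K^\perp$ is generated by a class of square $-8$, and every automorphism is numerically trivial.
\end{lemma}
\begin{proof}
The Gram determinant of two vectors in a rank two lattice of determinant $-1$ is minus a square. In the odd lattice $\langle1\rangle\oplus\langle-1\rangle$ we may take $K=(3,1)$. Then $K^\perp$ is generated by $(1,3)$, and the reflection in this vector is not integral.
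\end{proof}

\begin{theorem}[Miyaoka]\label{miyaoka}
Let $C$ be an irreducible curve on a minimal surface $S$ of general type.
\begin{enumerate}
\item[(i)] $K^2\leq 3e(S\setminus C)$.
\item[(ii)] If $C$ is rational, then for $0\leq\alpha\leq1$,
\[
\tfrac12\alpha^2(C^2+3K\cdot C+6)-2\alpha(K\cdot C+3)+3e(S)-K^2\geq0 .
\]
\end{enumerate}
\end{theorem}
Part (i) follows from the logarithmic inequality of \cite{Mi84}, since the log canonical volume of $S\setminus C$ is at least $K^2$. Part (ii) is \cite[Theorem 1.3]{Mi08}.

\begin{lemma}\label{rational}
The divisor $K$ is ample. A rational curve $C\subset S$ has exactly one singular point, which is a node. This node is the only fixed point of $G$ on $C$, and its weights have the form $(a,-a)$.
\end{lemma}
\begin{proof}
By (i) we have $e(C)\leq1$. Thus $S$ has no smooth rational curves, and $K$ is ample. Put $d=K\cdot C\geq1$. Taking $\alpha=4/(d+3)$ in (ii) gives $2C^2\geq d^2-3$. Also $8C^2\leq d^2$, and $C^2\equiv d \pmod 2$. Hence $d=1$ and $C^2=-1$. So $C$ has arithmetic genus one, and it is nodal because $e(C)\leq 1$.

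Being a negative curve, $C$ is preserved by $G$, which acts faithfully on its normalization. As $n\geq3$, the group fixes the two points over the node, with opposite weights, and no other point.
\end{proof}

By the topological Lefschetz formula every element $\neq1$ of $G$ has four fixed points. They are therefore the same four points for all elements. Let $(a_p,b_p)$ be their weights. For $t=\zeta^j\neq1$, the holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{eq:lef}
\sum_i(-1)^i\operatorname{tr}\bigl((g^j)^*\mid H^i(mK)\bigr)=\sum_p\frac{t^{m(a_p+b_p)}}{(1-t^{a_p})(1-t^{b_p})}.
\end{equation}

\begin{proposition}\label{weights}
For a suitable generator $g$, the weights of the four fixed points are
\[
(1,b),\quad(1,-b),\quad(-1,c),\quad(-1,-c).
\]
\end{proposition}
\begin{proof}
Write $\gamma_a=\cot(\pi a/n)$, so that $(1-\zeta^a)^{-1}=\frac12(1+i\gamma_a)$. For $m=0$ the left side of \eqref{eq:lef} is $1$. Hence
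\begin{equation}\label{eq:cot}
\sum_p(\gamma_{a_p}+\gamma_{b_p})=0,\qquad \sum_p\gamma_{ja_p}\gamma_{jb_p}=0\quad(j\not\equiv0).
\end{equation}
The numbers $\gamma_a$ with $0<a<n/2$ and $\gcd(a,n)=1$ are linearly independent over $\QQ$ \cite{Ok}. So the eight weights can be grouped into four pairs $\{a,-a\}$. We view the pairs as labelled edges of a graph on the four fixed points. Each vertex has valence two.

Choose the grouping with the fewest connected components. Then different components share no label, for otherwise we could regroup and merge them.

Suppose there is a loop. Choose $g$ so that its vertex has weights $(1,-1)$. Every other weight $a$ differs from $\pm1$, so $|\gamma_a|\leq\gamma_2<\gamma_1/2$. Then \eqref{eq:cot} gives $\gamma_1^2<\frac34\gamma_1^2$, which is absurd.

Suppose there are two cycles of length two, with weights $\pm(a,b)$ and $\pm(c,-d)$. Clearing denominators in \eqref{eq:cot}, we get
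\[
(t^a+t^b)(1+t^{c+d})=(t^c+t^d)(1+t^{a+b})
\]
for all $n$-th roots of unity $t$. Thus $a\in\{c,\,d,\,a+b+c,\,a+b+d\}$, and the two cycles share a label.

So the graph is a square, with weights $(a,-d)$, $(b,-a)$, $(c,-b)$, $(d,-c)$. Now \eqref{eq:cot} says that $(\gamma_a+\gamma_c)(\gamma_b+\gamma_d)=0$. By symmetry we may assume $c=-a$, and we choose $g$ with $a=1$.
\end{proof}

We are free to change the signs of $b$ and $c$. We may also interchange them, by passing to $g^{-1}$.

\section{The quotient surface, the bicanonical representation}

\noindent\textbf{3.1. The quotient surface.}
We use standard facts on cyclic quotient singularities \cite[III.5]{BHPV}. Consider a fixed point with weights $(a,b)$, and put $q=\langle b/a\rangle$. Its chain $[h_1,\dots,h_r]$ is given by the continued fraction of $n/q$. Set
\[
(u_0,v_0)=(0,n),\qquad (u_1,v_1)=(1,q),\qquad (u_{i+1},v_{i+1})=h_i(u_i,v_i)-(u_{i-1},v_{i-1}).
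\]
Then $v_i\equiv qu_i \pmod n$, and $x^\alpha y^\beta$ has order $(u_i\alpha+v_i\beta)/n$ along $D_i$. Put $Q_{ij}=Q_{ji}=u_iv_j$ for $i\leq j$ in one chain, and $Q_{ij}=0$ for different chains. The inverse of the intersection matrix of $D$ is $-Q/n$. If $E,E'$ have no components in $D$, and $e_i=E\cdot D_i$, $e_i'=E'\cdot D_i$, then
\begin{equation}\label{eq:ds}
d(E)=nK_Y\cdot E+\sum_i(n-u_i-v_i)e_i,\qquad
\widetilde E\cdot\widetilde E'=nE\cdot E'+\sum_{i,j}Q_{ij}e_ie'_j .
\end{equation}

\begin{lemma}\label{three}
Let $E\not\subset D$ be an irreducible curve on $Y$.
\begin{enumerate}
\item[(i)] $d(E)+s(E)\geq n(2p_a(E)-2)+(n-1)E\cdot D$.
\item[(ii)] Assume $b,c\neq\pm1$. If $E$ is smooth and rational, then it meets $D$ in at least three points. If $E$ is a $(-1)$-curve, then $d(E)\geq5$ when $n\geq10$, and $d(E)\geq6$ when $n\geq12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:ds} and $u_iv_i\geq u_i+v_i-1$. The cover $S\to S/G$ is \'etale over $Y\setminus D$. So a smooth rational curve meeting $D$ in at most two points would give a rational curve on $S$, against Lemma \ref{rational}. For a $(-1)$-curve, (i) and Lemma \ref{lattice} now give $d+d^2/8\geq n-3$.
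\end{proof}

\medskip
\noindent\textbf{3.2. The bicanonical representation.}
For $w\in\ZZ/n$, let $m_w$ be the dimension of the $\zeta^w$-eigenspace of $g^*$ on $H^0(2K)$. The higher cohomology of $2K$ vanishes, and $\sum m_w=9$. By \eqref{eq:lef} and Proposition \ref{weights},
\begin{equation}\label{eq:char}
(1-t)\sum_w m_wt^w=t^{-1}(t^{-c}+1+t^c)-t^2(t^{-b}+1+t^b)\qquad\text{in }\ZZ[t]/(t^n-1).
\end{equation}
This identity and the total $9$ determine all $m_w$. If $b=c+\ell$ with $0\leq \ell\leq3$, it follows that $w\mapsto m_w$ is the sum of the characteristic functions of the cyclic intervals
\begin{equation}\label{eq:int}
[-1,1],\qquad[c-1,\,b+1],\qquad[-c-1,\,-b+1],
\end{equation}
which have $3$, $3+\ell$ and $3-\ell$ elements.

By Reider's theorem \cite{Re}, $|2K|$ has no base points when $K^2\geq5$. An eigensection which does not vanish at a fixed point $p$ has weight $2a_p+2b_p$. Hence
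\begin{equation}\label{eq:bpf}
m_w>0\qquad\text{for }w=2\pm2b\text{ and }w=-2\pm2c .
\end{equation}

\begin{lemma}\label{close}
If $n\geq10$, the signs can be chosen so that $b=c+\ell$ with $0\leq \ell\leq3$.
\end{lemma}
\begin{proof}
Some $m_w$ is zero. Starting there, go once around $\ZZ/n$ and match the three upward jumps in \eqref{eq:char} with the three downward jumps, in order. This writes $m$ as a sum of three intervals $[u-1,v+1]$, possibly empty. Here $u\mapsto v$ is a bijection $\{0,\pm c\}\to\{0,\pm b\}$. The lengths are congruent to $v-u+3$ and add up to $9$.

If $0\mapsto0$, the other two lengths add up to $6$, and we are done. Otherwise choose signs so that $0\mapsto b$, $c\mapsto0$ and $-c\mapsto-b$. For suitable integer representatives the lengths are $3+b$, $3-c$ and $3+c-b$. Thus $b\geq-3$, $c\leq3$ and $b-c\leq3$. Either $|b-c|\leq3$, or $c-b\geq4$ and then $|b+c|\leq2$.
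\end{proof}

For a unit $b$ we define
\[
R_b(w)=\sum_i(h_i-2)\,\langle wu_i-2u_i-2v_i\rangle ,
\]
where the sum runs over the two chains with $q=\langle b\rangle$ and $q=\langle -b\rangle$.

\begin{lemma}\label{rigid}
Suppose $m_w=1$. Let $\Gamma$ be the effective divisor on $Y$, with no components in $D$, such that $\widetilde\Gamma$ is the bicanonical curve of weight $w$. Then $\Gamma$ contains at least $-K_Y\cdot\Gamma$ $(-1)$-curves, counted with multiplicity. Moreover $d(\Gamma)=16$, and
\[
-nK_Y\cdot\Gamma\geq R_b(w)+R_c(-w)-16 .
\]
\end{lemma}
\begin{proof}
Since $m_w=1$, we have $h^0(\Gamma)=1$. Each component $E$ of $\Gamma$ thus has $h^0(E)=1$ and $h^2(E)=0$. Riemann--Roch gives $E^2\leq K_Y\cdot E$. So $K_Y\cdot E<0$ only for $(-1)$-curves, which proves the first claim.

At a fixed point write the section as $f\,(dx\wedge dy)^2$. The function $f$ has weight $w-2a_p-2b_p$, and $a_p=\pm1$. Its order along $D_i$ is therefore $r_i/n$, where $r_i\geq0$ and $r_i\equiv a_pwu_i-2u_i-2v_i \pmod n$. Now intersect $\sigma^*\sigma_*\Gamma=\Gamma+\sum(r_i/n)D_i$ with $nK_Y$. We get $16=nK_Y\cdot\Gamma+\sum(h_i-2)r_i$.
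\end{proof}

\section{$G=\ZZ/n$, $n=11$ or $n\geq13$; no fake quadrics}

\begin{proposition}\label{list}
Let $n\geq10$. Up to signs and order, $(b,c)$ is one of the following.
\begin{center}
\begin{tabular}{c|l||c|l}
$n$ & $(b,c)$ & $n$ & $(b,c)$\\ \hline
$10$ & $(3,3)$ & $15$ & $(7,4)$\\
$11$ & $(3,3),(4,4),(4,3),(5,4),(5,3),(4,2),(5,2)$ & $16$ & $(7,5)$\\
$12$ & $(5,5)$ & $17$ & $(7,5),(7,4)$\\
$13$ & $(5,5),(5,4),(5,3),(6,4),(6,3)$ & $19$ & $(8,5)$
\end{tabular}
\end{center}
In particular $b,c\neq\pm1$, and Lemma \ref{three}(ii) applies.
\end{proposition}
\begin{proof}
Write $b=c+\ell$ as in Lemma \ref{close}. If $n$ is even, then so is $\ell$. By \eqref{eq:int} and \eqref{eq:bpf}, each of the units $\beta=b$ and $\beta=-c$ satisfies two congruences
\[
i\beta\equiv-j,\qquad i'\beta\equiv j' \pmod n,
\]
where $i,i'\in\{1,2,3\}$, $1\leq j\leq3+(2-i)\ell$ and $1\leq j'\leq3+(i'-2)\ell$. So $n$ divides $ij'+i'j\leq24$. The table lists all such units $\beta$; there are none for the omitted values of $n$.
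\[
\begin{array}{c|c|c|c|c}
n&\ell=0&\ell=1&\ell=2&\ell=3\\ \hline
10&3,7&&7&\\
11&3,4,7,8&4,5,7,8&4,\dots,9&4,\dots,9\\
12&5,7&&5,7&\\
13&5,8&5,8,9,10&5,6,8,9,10&5,\dots,10\\
14&&&11&\\
15&&11&11&7,11\\
16&&&7,11&\\
17&&7&7,12,13&7,12,13\\
18&&&13&\\
19&&&8,14&8,13,14\\
21&&&&16\\
23&&&&17
\end{array}
\]
It remains to pick two entries $b,-c$ of one box, possibly equal, whose sum is $\ell$ modulo $n$.
\end{proof}

\begin{proposition}\label{exclude}
If $n\geq10$, then $n=10$ or $n=12$.
\end{proposition}
\begin{proof}
In each case of the next table we have $m_w=1$ by \eqref{eq:int}. We write $R=R_b(w)+R_c(-w)$.
\[
\begin{array}{c|c|c|c||c|c|c|c}
n&(b,c)&w&R&n&(b,c)&w&R\\ \hline
11&(5,4)&7&38+22&13&(6,4)&0&47+21\\
11&(5,3)&7&38+22&13&(6,3)&0&47+21\\
11&(4,2)&8&25+35&15&(7,4)&0&68+23\\
11&(5,2)&0&30+30&16&(7,5)&0&24+40\\
13&(5,5)&4&26+29&17&(7,5)&4&51+33\\
13&(5,4)&3&28+27&17&(7,4)&0&25+42\\
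13&(5,3)&2&30+25&19&(8,5)&0&27+46
\end{array}
\]
For example, $13/5=[3,3,2]$ and $13/8=[2,3,3]$. Their $(-3)$-curves have $(u,v)=(1,5)$, $(3,2)$, $(2,3)$, $(5,1)$. So $R_5(4)=5+2+11+8$ and $R_5(-4)=10+4+8+7$.

For $n=11$, Lemma \ref{rigid} gives four $(-1)$-curves in $\Gamma$, each with $d\geq5$. For $n\geq13$ it gives three, each with $d\geq6$. Both contradict $d(\Gamma)=16$.

There remains $n=11$ with $b,c\in\{3,4\}$. Here $D$ consists of two chains $[4,3]$ and two chains $[2,3,2,2]$, so $K_Y^2=-4$. The values of $(n-u-v,\ uv)$ along these chains are
\[
(7,3),\ (6,4)\qquad\text{and}\qquad(3,7),\ (6,6),\ (4,10),\ (2,8).
\]
Let $B$ be the union of the chains $[4,3]$, and put $\xi=2K_Y+B$. Then $\xi^2=K_Y\cdot\xi=-2$, and $\xi\cdot D_i\geq0$ for all $i$. We have $h^2(\xi)=0$, as $-K$ is not effective. So $\xi$ is effective by Riemann--Roch. Its sections give invariant bicanonical forms, and $m_0=1$. Hence $\xi\sim\Gamma+Z$, where $\Gamma$ is as in Lemma \ref{rigid} for $w=0$, and $Z\geq0$ is supported on $D$. In particular $-K_Y\cdot\Gamma=2+K_Y\cdot Z\geq2$.

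Since $\xi^2<0$, some component $E$ of $\Gamma$ has $\xi\cdot E<0$. It is a $(-1)$-curve with $B\cdot E\leq1$. As $\Gamma$ contains two $(-1)$-curves, $d(E)\leq11$. Therefore $s(E)-d(E)\leq33/8$ by Lemma \ref{lattice}.

By \eqref{eq:ds}, $s(E)-d(E)$ is a sum of contributions from the chains. That of $B$ is $0$, $-4$ or $-2$. A chain $[2,3,2,2]$ contributes $4$, $0$, $6$ or $6$ if $E$ meets it once, and at least $10$ if $E$ meets it more often. As $E\cdot D\geq3$, the curve $E$ must meet $B$ and each of the other two chains exactly once. Then $d(E)\leq8$, so $s(E)\leq d(E)$. This leaves
\[
(d,s)=(8,4),\quad(5,5),\quad(7,5).
\]
Lemma \ref{lattice} excludes the first two. In the third, $E$ meets a $(-3)$-curve $A\subset B$. Since $\xi\cdot A=0<\Gamma\cdot A$, we have $A\leq Z$. So $\Gamma$ contains three $(-1)$-curves, and $16\geq7+5+5$, a contradiction.
\end{proof}

\section{$G=\ZZ/10$ or $\ZZ/12$; an elliptic fibration}

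For $n=10$ the divisor $D$ consists of four chains $[4,2,2]$, with $(u,v)=(1,3),(4,2),(7,1)$. For $n=12$ it consists of two chains $[3,2,3]$, with $(u,v)=(1,5),(3,3),(5,1)$, and two chains $[2,4,2]$, with $(u,v)=(1,7),(2,2),(7,1)$. In both cases $K_Y^2=-4$.

Let $B$ be the union of the $(-4)$-curves and the chains $[3,2,3]$. It has four connected components. Exactly four curves of $D-B$ meet $B$, and we call them the {\bf $N$-curves}. The divisor $\xi=2K_Y+B$ has degree $1$ on each $N$-curve and degree $0$ on the other $D_i$. Moreover $\xi^2=K_Y\cdot\xi=0$.

\begin{lemma}
The divisor $\xi$ is nef.
\end{lemma}
\begin{proof}
As before, $\xi$ is effective. So a curve $E$ with $\xi\cdot E<0$ is a $(-1)$-curve with $B\cdot E\leq1$. Let $\tau$ be the contribution of $D-B$ to $d=d(E)$ in \eqref{eq:ds}. Its contribution to $s=s(E)$ is at least $\tau^2/8$. Indeed, for $n=10$ and $n=12$ respectively, one applies Cauchy--Schwarz to the four or two inequalities
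\[
8e_2^2+8e_2e_3+7e_3^2\geq\tfrac12(4e_2+2e_3)^2,\qquad 7e_1^2+2e_1e_3+7e_3^2\geq\tfrac14(4e_1+4e_3)^2 .
\]

If $B\cdot E=0$, then $8s\geq(d+n)^2-8n>d^2$, which is impossible. So $E$ meets one component of $B$, and
\[
d^2\geq8s\geq(d+u+v)^2+8uv-8n .
\]
For $n=10$ the right side is $d^2+8(d-5)$. For $n=12$ it is at least $d^2+8(d-6)$. Lemma \ref{three} then forces $8s=25$ or $8s=36$, which is absurd.
\end{proof}

The pair $(Y,\frac12B)$ is klt. By log abundance for surfaces \cite{Fu}, the nef divisor $K_Y+\frac12B$ is semiample. It defines an elliptic fibration $Y\to\PP^1$. Let $F$ be a fibre and $Y\to Y_0$ the relatively minimal model.

\begin{proposition}\label{cycle}
The surface $Y$ is rational, and $-K_{Y_0}\equiv F/3$. One fibre is a cycle formed by the four connected components of $B$ and four $(-1)$-curves. Each of these $(-1)$-curves meets exactly one $N$-curve, transversally in one point, and this is a bijection.
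\end{proposition}
\begin{proof}
Write $\xi\equiv\theta F$. Then $N\cdot F=1/\theta$ for every $N$-curve $N$, and the other $D_i$ are vertical. Let $B_0$ be the image of $B$ in $Y_0$. Since $\xi$ is trivial on vertical curves, it is the pullback of $2K_{Y_0}+B_0$. Equivalently,
\begin{equation}\label{eq:crep}
\text{the pullback of }B_0\text{ is }B+2K_{Y/Y_0}.
\end{equation}
By Zariski's lemma, the reduced divisor $B_0$ is a union of $r$ fibres of types ${}_mI_s$, $II$, $III$, $IV$, taken with reduced structure. Let $\mu_1,\dots,\mu_r$ be their multiplicities, and let $\mu'_j$ be those of the other multiple fibres. The canonical bundle formula gives
\[
\theta=-2+\sum_{i=1}^r\Bigl(2-\frac1{\mu_i}\Bigr)+2\sum_j\Bigl(1-\frac1{\mu'_j}\Bigr).
\]

By \eqref{eq:crep}, each blow-up in $Y\to Y_0$ is centred at a double or triple point of the current image of $B$. The new curve belongs to $B$ only in the triple case. So on a fibre ${}_mI_s$ only nodes are blown up. A fibre of type $II$ or $III$ yields at most two connected components of $B$. On a fibre of type $IV$ the triple point is blown up, and then some of the three resulting nodes. For types ${}_mI_s$ and $IV$, the fibre of $Y$ thus consists of curves of $B$ and at least one $(-1)$-curve. These $(-1)$-curves have multiplicity $2m$ and $4$ respectively. Each of them meets $B$ twice, so it also meets an $N$-curve by Lemma \ref{three}.

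Suppose $r\geq2$. Let $N$ meet $B$ in the first fibre. By \eqref{eq:crep}, $N\cdot F$ is an odd multiple of $\mu_1$ and an even multiple of $\mu_2$. So $\mu_1$ is even, $\theta\geq\frac12$ and $N\cdot F\leq2$. But then no $N$-curve can meet a $(-1)$-curve of the first fibre, whose multiplicity is at least $4$.

Hence $r=1$, and the fibre has type ${}_mI_s$ or $IV$. Some $N$-curve meets both $B$ and a $(-1)$-curve in it. So $0<\theta\leq1/(3\mu_1)$. The only solution is $\mu_1=1$ with a single multiple fibre, of multiplicity $3$. Thus $-K_{Y_0}\equiv F/3$, the surface is rational, and $N\cdot F=3$. This excludes type $IV$. It also shows that each $N$-curve meets the four $(-1)$-curves once in total.
\end{proof}

The cover $S\to S/G$ is given by a homomorphism $\chi\colon H_1(Y\setminus D,\ZZ)\to\ZZ/n$. As $Y$ is simply connected, $\chi$ is determined by its values $\chi(D_i)$ on the meridians. These values are units at the ends of each chain, and
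\begin{equation}\label{eq:chi}
\sum_i(C\cdot D_i)\,\chi(D_i)=0\qquad\text{for every curve }C\subset Y.
\end{equation}

\section{$G=\ZZ/10$, singularities $4\times\frac1{10}(1,3)$; uniqueness}

Write the chains as $A_j,N_j,M_j$ with $A_j^2=-4$, where $j\in\ZZ/4$ follows the order in the cycle. Let $E_j$ be the $(-1)$-curve of the cycle which meets $N_j$. By \eqref{eq:ds} we have $d(E_j)=6$. Also $s(E_j)=8$ if $E_j$ meets $A_j$, and $s(E_j)=4$ otherwise. Lemma \ref{lattice} excludes the first case. As the $E_j$ are distinct, we may reverse the cycle if necessary so that
\[
E_j\ \text{ meets }\ N_j,\ A_{j+1},\ A_{j+2}.
\]

\begin{proposition}\label{ten}
There is at most one surface $S$ with $n=10$.
\end{proposition}
\begin{proof}
Contract $E_j$, $N_j$, $M_j$, in this order, to a point $p_j$. We obtain a Hirzebruch surface. The images of the $A_j$ are smooth rational curves with $A_j^2=A_j\cdot A_{j+2}=4$ and $A_j\cdot A_{j+1}=5$. Only $\PP^1\times\PP^1$ has two different classes of such curves. So there is a ruling for which $A_1,A_3$ are sections and $A_2,A_4$ are bisections.

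The points $p_j$ lie in different fibres. Indeed, any two of them other than $p_2,p_4$ lie on a common section. A fibre through $p_2$ and $p_4$ would give a rational curve meeting $D$ only twice, against Lemma \ref{three}. The section through $p_j$ also passes through the point infinitely near to $p_j$, so the fibre does not. Hence $Y$ has four singular fibres, which are reduced chains $L_j+M_j+N_j+E_j$ with $L_j^2=-1$. The curve $A_2$ meets the third fibre only in $L_3$, and $A_4$ meets the first fibre only in $L_1$.

Choose a coordinate $z$ on the base so that the fibres $1,2,3,4$ lie over $-1,\,-1/\mu,\,0,\,\infty$, where $\mu\neq0,1$. The divisor
\[
A_3-A_1+E_1-E_3+(M_2+2N_2+3E_2)-(M_4+2N_4+3E_4)
\]
is orthogonal to $A_3$ and to all vertical curves. So it is the divisor of a function $w$. Its zeros and poles are disjoint, and $(z,w)\colon Y\to\PP^1\times\PP^1$ is a birational morphism. For $j=1,3$ it contracts $L_j+M_j$ to a point, and $L_j$ corresponds to a non-vertical tangent direction there. So there is a linear polynomial $\lambda_j(z)$ such that $w-\lambda_j$ vanishes to order two along $L_j$. The other blow-ups follow the sections $w=0,\infty$. Thus $(Y,D)$ is determined by $\mu,\lambda_1,\lambda_3$. We scale $w$ so that $\lambda_3(0)=1$.

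The divisor of $w$ shows that on $A_2$
\[
w^2-2T(z)\,w+(1+\mu z)^2(1+z)=0,
\]
where $T$ is a polynomial of degree exactly $3$. Over $z=0$ we have $w\equiv\lambda_3\pmod{z^2}$ on $A_2$. So $z^4$ divides the discriminant, and $T$ is the cubic Taylor polynomial of $(1+\mu z)\sqrt{1+z}$:
\[
T=1+\frac{1+2\mu}2\,z+\frac{4\mu-1}8\,z^2+\frac{1-2\mu}{16}\,z^3 .
\]
In particular $\mu\neq\frac12$. If $\mu=-\frac12$, the discriminant is a square, so $w|_{A_2}$ is a function of $z$. This is false, since $w$ separates the two points of $A_2$ over $z=-1$.

The branch of $A_2$ through $L_1$ is the root $w$ which does not vanish at $z=-1$. It agrees with $\lambda_1$ to first order. This gives
\[
\lambda_1(-1)=\frac{5-6\mu}8,\qquad
\frac{\lambda_1'}{\lambda_1}(-1)=\frac{15-6\mu}{5-6\mu}-\frac{64(1-\mu)^2}{(5-6\mu)^2}=\frac{(1+2\mu)(11-14\mu)}{(5-6\mu)^2}.
\]
On the other hand, the norm of $w|_{A_4}$ is a constant multiple of $(1+\mu z)^3/z$. It agrees with $\lambda_1^2$ to first order at $z=-1$. Therefore
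\[
\frac{\lambda_1'}{\lambda_1}(-1)=\frac{1+2\mu}{2(1-\mu)} .
\]
Comparing the two values, we find $(1+2\mu)(2\mu-1)(4\mu-3)=0$. Hence $\mu=\frac34$. This determines $\lambda_1$ and $\lambda_3$, and so $(Y,D)$.

Finally put $\chi_j=\chi(M_j)$. By \eqref{eq:chi}, $\chi(N_j)=2\chi_j$, $\chi(A_j)=3\chi_j$ and $2\chi_j+3\chi_{j+1}+3\chi_{j+2}=0$. All $\chi_j$ are odd. Modulo $5$, the only solutions of period $4$ are the multiples of $(2^j)_j$. So $\chi$ is unique up to a unit.
\end{proof}

\section{$G=\ZZ/12$, singularities $2\times\frac1{12}(1,5)+2\times\frac1{12}(1,7)$; uniqueness}

A $(-1)$-curve of the cycle joining the two $(-4)$-curves would have $(d,s)=(8,7)$. Lemma \ref{lattice} excludes this. So the cycle is
\[
A_0,\ E_1,\ A_1,\ A_2,\ A_3,\ E_3,\ A_4,\ E_5,\ A_5,\ A_6,\ A_7,\ E_7,
\]
where $A_0^2=A_4^2=-4$ and $E_i^2=-1$. Let $N_i$ be the $N$-curve meeting $E_i$. If $N_i$ and $E_i$ met the same $(-4)$-curve, then $E_i$ would have $(d,s)=(6,8)$, which is also excluded. So $N_1,N_7$ meet $A_4$, while $N_3,N_5$ meet $A_0$. Each $E_i$ has $(d,s)=(6,4)$.

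\begin{lemma}\label{chi12}
Up to a unit, $\bigl(\chi(A_0),\dots,\chi(A_7)\bigr)=(2,5,3,1,-2,-5,-3,-1)$, and $\chi$ is unique.
\end{lemma}
\begin{proof}
Normalize $\chi(N_3)=1$. By \eqref{eq:chi}, the values on the four chains are
\[
\begin{aligned}
(N_3,A_0,N_5)&\mapsto(1,2,7), & (N_7,A_4,N_1)&\mapsto(\delta,2\delta,7\delta),\\
(A_1,A_2,A_3)&\mapsto(\alpha,3\alpha,5\alpha), & (A_5,A_6,A_7)&\mapsto(\beta,3\beta,5\beta),
\end{aligned}
\]
with units $\alpha,\beta,\delta$. The curves $E_1,E_3,E_5$ give $\alpha=-2-7\delta$, $3(1+\delta)=0$ and $\beta=-7-2\delta$. Since $\alpha$ is a unit, $\delta=-1$.
\end{proof}

\begin{lemma}\label{ruling}
There is a ruling of $Y$ with sections $A_0,A_1,A_3,A_4,A_5,A_7$ and six singular fibres. Each singular fibre is a chain $[1,2,1]$. Four of them have the form $E_i+N_i+L_i$. The fifth has middle curve $A_2$, and its ends meet $\{A_0,A_5\}$ and $\{A_4,A_7\}$. The sixth has middle curve $A_6$, and its ends meet $\{A_0,A_3\}$ and $\{A_4,A_1\}$.
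\end{lemma}
\begin{proof}
Contract the $E_i$ to get $Y_0$, and then the $N_i$ to get a surface $V$. Then $-K_V$ is nef and $K_V^2=4$. On $V$ put $P_0=A_1+A_2+A_3$ and $P=-K_V-P_0$. Both have square $0$ and anticanonical degree $2$, so $P$ is effective.

For a $(-1)$-curve $L$, the index theorem gives $(P_0+L)^2\leq9/4$. So $P_0\cdot L\leq1$ and $P\cdot L\geq0$. A $(-2)$-curve of $V$ comes from a component of an elliptic fibre of $Y_0$ that misses the $N_i$. It is either $A_2$ or disjoint from $P_0$, so it is orthogonal to $P$. Thus $P$ is nef and defines a ruling. On $V$ the curves $A_1,A_3,A_5,A_7$ are $(-1)$-curves orthogonal to $P_0$. The curves $A_0,A_4$ have anticanonical degree $4$ and meet $P_0$ three times. So all six are sections.

The vertical curves of $D$ are $A_2$, $A_6$ and the $N_i$. They are disjoint $(-2)$-curves of multiplicity one. Consider a fibre with $\rho$ components in $D$, met by $\eta\geq\rho$ of the six sections, and with $\nu$ other components. The fibre is a tree, so Lemma \ref{three} gives
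\begin{equation}\label{eq:count}
3\nu\leq(6-\eta)+(\nu+\rho-1).
\end{equation}
In particular $\nu\leq2$.

In the fibre through $N_i$, the curve $E_i$ has multiplicity one and is an end. So $N_i$ has one more neighbour $L_i$, of multiplicity one. A further component would be a $(-2)$-curve of multiplicity one with $L_i$ as its only neighbour, which is impossible.

The fibre through $A_2$ cannot have $\nu=1$. For then its only component outside $D$ would have multiplicity two, and $A_0$ could not meet the fibre. So $\nu=2$, and \eqref{eq:count} forces $\rho=1$ and equality. Both other components then meet $A_2$ and two sections. Lemma \ref{chi12} and \eqref{eq:chi} tell us which sections. The same argument applies to $A_6$. These six fibres account for the Picard number $14$.
\end{proof}

\begin{proposition}\label{twelve}
There is at most one surface $S$ with $n=12$, and it is birational to \eqref{eq:S12}.
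\end{proposition}
\begin{proof}
Contract the singular fibres onto $L_1,L_3,L_5,L_7,A_2,A_6$. The four sections $A_i$ with $i$ odd stay disjoint. So we obtain $\PP^1\times\PP^1$ with $A_i=\{y=y_i\}$. Let $x=x_i$ be the fibre $L_i$ for $i$ odd, and the fibre $A_i$ for $i=2,6$. The curves $A_0$ and $A_4$ are the graphs of functions $\varphi(x)$ and $\psi(x)$. By Lemma \ref{ruling},
\[
\begin{aligned}
\varphi^*y_1&=2x_1, & \varphi^*y_7&=2x_7, & \varphi^*y_5&=x_5+x_2, & \varphi^*y_3&=x_3+x_6,\\
\psi^*y_1&=x_1+x_6, & \psi^*y_7&=x_7+x_2, & \psi^*y_5&=2x_5, & \psi^*y_3&=2x_3 .
\end{aligned}
\]
Normalize $x_1=y_1=0$, $x_7=y_7=\infty$ and $x_5=y_5=1$. Then $\varphi=x^2$ and $x_2=-1$. Hence
\[
\psi=1-\frac{(x-1)^2}{x+1}=\frac{x(3-x)}{x+1},\qquad x_6=3,\quad x_3=-3,\quad y_3=9 .
\]
So $S$ is birational to the cyclic cover of $\PP^1\times\PP^1$ branched along these eight curves, with the exponents of Lemma \ref{chi12}. This cover is \eqref{eq:S12}.
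\end{proof}

\section{$k=\QQ(\sqrt5)$ and $k=\QQ(\sqrt3)$; even quaternionic fake quadrics}

We use the construction of Kuga and Shavel \cite{Sh}; compare \cite{DR}. Let $\mathcal B$ be a quaternion division algebra over a real quadratic field $k$, split at both real places. Let $\Gamma^1\subset\mathcal B^*/k^*$ be the image of the norm one group of a maximal order. It is an irreducible cocompact lattice acting on $\HH\times\HH$, with orbifold Euler number
\[
2\zeta_k(-1)\prod_{\mathfrak p\ \mathrm{ramified}}(N\mathfrak p-1).
\]
A torsion free lattice in $\mathcal B^*/k^*$ commensurable with $\Gamma^1$ and of Euler number $4$ defines a fake quadric. For a ramified prime $\mathfrak p$ over $p$, with residue field $\FF_q$, the group of local units modulo its centre maps onto $\FF_{q^2}^*/\FF_q^*\cong\ZZ/(q+1)$. The kernel is a pro-$p$ group.

\begin{proposition}\label{exist}
The cases $n=10$ and $n=12$ occur for the algebras in Theorem \ref{main}.
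\end{proposition}
\begin{proof}
Let $\omega$ be a primitive root of unity of order $5$, respectively $12$. Neither ramified prime splits in $k(\omega)$. So we can choose the maximal order to contain $\omega$. Put $\gamma=1-\omega$, respectively $\gamma=1+\omega$. This element is a unit at all unramified primes, so it normalizes the order. Its norm is totally positive and not a square, and $\gamma^2\in k^*\omega$. Hence $\Gamma=\langle\Gamma^1,\gamma\rangle$ contains $\Gamma^1$ with index two. Since $\zeta_k(-1)=\frac1{30}$, respectively $\frac16$, the Euler number of $\Gamma$ is $\frac25$, respectively $\frac13$.

For $n=10$, map $\Gamma$ to $\Gamma/\Gamma^1\times\FF_{16}^*/\FF_4^*\cong\ZZ/10$. The image of $\gamma$ is a generator. Torsion in the kernel would give an element of order two in $\Gamma^1$, and hence an embedding $k(\sqrt{-1})\subset\mathcal B$. There is none, because $(\sqrt5)$ splits in $k(\sqrt{-1})$.

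For $n=12$, map $\Gamma$ to $\FF_4^*\times\FF_9^*/\FF_3^*\cong\ZZ/12$. Again $\gamma$ maps to a generator. The kernel embeds both in a pro-$2$ group and in a pro-$3$ group, so it is torsion free.

In both cases the kernel has Euler number $4$. It defines a fake quadric $S_n$ with an action of $\ZZ/n$. The action is numerically trivial because it preserves the two factors. It is pseudofree because no nontrivial element of $\Gamma$ acts trivially on a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Propositions \ref{exclude}, \ref{ten}, \ref{twelve} and \ref{exist}, except for the parity. By \eqref{eq:ds}, $\widetilde E_1\cdot\widetilde E_2=5$ on $S_{10}$, and $\widetilde E_1\cdot\widetilde E_7=5$ on $S_{12}$. In each case the difference of the two curves is orthogonal to $K$ and has square $-2$. So both surfaces are even by Lemma \ref{lattice}.

For (a) it remains to treat an automorphism $g$ which is not numerically trivial. It acts on $\Num(S)$ as a reflection. So it has two fixed points, $n=2m$, and $g^2$ is numerically trivial. We may assume $m\geq3$. Then $g$ interchanges two of the four fixed points of $g^2$, and these two have the same weights. In Proposition \ref{weights} this happens only if $b,c=\pm1$. By \eqref{eq:int}, all weights of $g^2$ on $H^0(2K)$ then lie in $[-2,2]$ modulo $m$. By \eqref{eq:bpf}, one of them is $4$. Hence $m\leq6$.
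\end{proof}

\section{$G=\ZZ/8$ or $\ZZ/9$; no simply connected fake quadrics}

Now let $S$ be simply connected.

\begin{lemma}\label{smith}
Every automorphism of $S$ is pseudofree.
\end{lemma}
\begin{proof}
Let $\Phi$ be the fixed locus of an automorphism of prime order $p$. Then $e(\Phi)$ is $2$ or $4$. A curve in $\Phi$ is smooth, so it is not rational by Lemma \ref{rational}. Its presence would give $\dim H^*(\Phi,\FF_p)\geq6$. But Smith's inequality \cite[Chapter III]{Br} bounds this dimension by $\dim H^*(S,\FF_p)=4$.
\end{proof}

The next lemma is Reider's method \cite{Re} in the boundary case $c_1^2=4c_2$.

\begin{lemma}\label{separate}
Let $n\geq8$, and let $Z$ be a $G$-invariant subscheme of length two. Assume that $Z$ contains a fixed point $p$ with $a_p+b_p\neq0$. Then $|2K|$ separates $Z$.
\end{lemma}
\begin{proof}
Suppose not. As $|2K|$ has no base points, there is a locally free extension
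\[
0\longrightarrow\mathcal O_S\longrightarrow\mathcal E\longrightarrow\mathcal I_Z(K)\longrightarrow0
\]
with $c_1^2=4c_2=8$. A $K$-stable bundle with $c_1^2=4c_2$ comes from an irreducible projective unitary representation of $\pi_1(S)$ \cite{Do}. So $\mathcal E$ is not stable. A saturated destabilizing line bundle has the form $K-C$, where $C$ is an effective divisor containing $Z$, with $K\cdot C\leq4$ and $C\cdot(K-C)\leq2$. If $K\cdot C=4$, the index theorem gives $2C\equiv K$. As $\operatorname{Pic}(S)=\Num(S)$, this contradicts $p_g=0$. Thus $K\cdot C\leq3$.

The class of $C$ and the subscheme $Z$ are invariant, so we may choose $C$ invariant. Let $\widetilde E\leq C$ be the orbit of a component through $p$. Then $d(E)+s(E)\leq4$ and $E\cdot D\geq1$. Lemma \ref{three}(i) gives $p_a(E)=0$ and $E\cdot D\leq2$. So there is a rational curve through $p$, against Lemma \ref{rational}.
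\end{proof}

\begin{proof}[Proof of Theorem \ref{hirz}]
By Lemma \ref{smith} and Theorem \ref{main}(b), the order $n$ is at most $9$. For $n=8,9$ the table lists all pairs $(b,c)$ up to signs and order. In every case $0\leq b-c\leq3$, so $m_w$ is given by \eqref{eq:int}.
\begin{center}
\begin{tabular}{c|c|c|l}
$n$ & $(b,c)$ & multiplicity & consequence for $|2K|$\\ \hline
$8,9$ & $(1,1)$ & $m_4=0$ & base point at $(1,1)$\\
$9$ & $(2,1)$ & $m_6=0$ & base point at $(1,2)$\\
$8$ & $(3,1)$ & $m_5=0$ & a tangent vector at $(1,-3)$ is not separated\\
$9$ & $(2,2)$ & $m_5=0$ & a tangent vector at $(1,-2)$ is not separated\\
$9$ & $(4,4)$ & $m_2=0$ & a tangent vector at $(1,4)$ is not separated\\
$9$ & $(4,1)$ & $m_4=1$ & a tangent vector at $(-1,-1)$ is not separated\\
$8$ & $(3,3)$ & $m_0=1$ & $(1,3)$ and $(-1,-3)$ are not separated\\
$9$ & $(4,2)$ & $m_3=1$ & $(1,-4)$ and $(-1,-2)$ are not separated
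\end{tabular}
\end{center}
Here the fixed points are named by their weights. To obtain the last column, note that the $1$-jets of $2K$ at $p$ have weights $w_p=2a_p+2b_p$, $w_p+a_p$ and $w_p+b_p$. The tangent vectors in question are eigenvectors of $g$. Each row contradicts \eqref{eq:bpf} or Lemma \ref{separate}.
\end{proof}

\end{document}
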